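\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\num}{\operatorname{num}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\rcv}{\mathsf{rcv}}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\INC}{\textsc{inc}}
\newcommand{\DEC}{\textsc{dec}}
\newcommand{\LOOK}{\textsc{lookup}}

\title{Separation of nearby Busy Beaver values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n)$ be the longest running time of an $n$-state 2-symbol Turing machine that halts from the all-zero tape. It is conjectured that $S(n+1)>2^{S(n)}$ for large $n$. Ben-Amram and Petersen proved in 2002 that $O(n/\log n)$ extra states suffice to exceed $f(S(n))$, for any computable $f$.

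We prove that $(2+o(1))\log n/\log\log n$ extra states suffice, and that the larger machine can even print more than $f(S(n))$ consecutive ones. For machines with $s$ symbols, where $s$ is large and $n\le s^{s/100}$, three extra states suffice. We determine no new value of $S$, and the conjecture for one extra state remains open.
\end{abstract}

\tableofcontents

\begin{flushright}
\emph{Can we prove that $\mathrm{BB}(n+1)>2^{\mathrm{BB}(n)}$ for large enough $n$?}\\
Scott Aaronson, 2020 \cite{Aar}
\end{flushright}

\section{Introduction}

\subsection{Main Result}

How much is one more state worth to a Turing machine? Can a machine barely larger than a Busy Beaver winner find out how long that winner runs?

Rad\'o \cite{Rado} defined two scores for the $n$-state 2-symbol machines that halt from the all-zero tape. The largest number of steps is $S(n)$, and the largest number of ones left on the tape is $\Sigma(n)$. If the ones must form a single block, the maximum is called $\num(n)$ \cite{BJZ}. Thus $\num(n)\le\Sigma(n)\le S(n)$.

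The bbchallenge Collaboration proved that $S(5)=47{,}176{,}870$, and also reported $S(6)>2\uparrow\uparrow\uparrow5$ \cite{BB5}. Determining $S(6)$ requires solving open Collatz-like problems, and more than a thousand 6-state machines were undecided in August 2026 \cite{BB5,DS}. We therefore study the pattern that these values display: each one dwarfs its predecessor. Aaronson conjectured that $S(n+1)>2^{S(n)}$ for all large $n$, and that $\Sigma(n+1)>S(n)$ for $n\ge4$ \cite[Conjectures 13 and 18]{Aar}. The best result we know towards either conjecture uses $O(n/\log n)$ extra states in place of one \cite{BP}.

Our main result reduces this number exponentially. Logarithms are in base 2, computable functions $f\colon\mathbb N\to\mathbb N$ are total, and
\[
h_\varepsilon(n)=\left\lfloor(2+\varepsilon)\frac{\log n}{\log\log n}\right\rfloor .
\]

\begin{theorem}\label{th:main}
For every computable $f$, every $\varepsilon>0$ and all sufficiently large $n$,
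\[
S\bigl(n+h_\varepsilon(n)\bigr)\ \ge\ \Sigma\bigl(n+h_\varepsilon(n)\bigr)\ \ge\ \num\bigl(n+h_\varepsilon(n)\bigr)\ >\ f(S(n)).
\]
\end{theorem}

Write $S(n,s)$ and $\Sigma(n,s)$ for the scores of machines with $s$ symbols. The same number of extra states works for all $s$ at once (Theorem~\ref{th:uniform}). Once $s$ reaches a constant multiple of $\log n/\log\log n$, we come within two states of the conjectured bound.

\begin{theorem}\label{th:three}
For every computable $f$, all sufficiently large $s$ and all $1\le n\le s^{s/100}$,
\[
S(n+3,s)\ \ge\ \Sigma(n+3,s)\ >\ f(S(n,s)).
\]
\end{theorem}

It follows that the conjectured jump between \emph{consecutive} values occurs often.

\begin{corollary}\label{cor:jumps}
Let $f$ be computable and $\varepsilon>0$. For all sufficiently large $n$, some $j$ with $n\le j<n+h_\varepsilon(n)$ satisfies $S(j+1)>f(S(j))$. In particular, $S(j+1)>2^{S(j)}$ for at least $(\frac12-o(1))\,N\log\log N/\log N$ values of $j\le N$.
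\end{corollary}

These results are asymptotic. They do not determine $S(6)$, and they neither use nor imply the value of $S(5)$. Table~\ref{tab} compares them with earlier bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Source & Symbols & Extra states\\
\midrule
Ben-Amram, Julstrom and Zwick \cite{BJZ} & $2$ & $2n+O(1)$\\
Ben-Amram and Petersen \cite{BP} & $2$ & $O(n/\log n)$\\
Theorems \ref{th:main} and \ref{th:uniform} & any $s\ge2$ & $(2+o(1))\log n/\log\log n$\\
Theorem \ref{th:three} & large $s$, with $n\le s^{s/100}$ & $3$\\
Conjectured for $f(x)=2^x$ \cite{Aar} & $2$ & $1$\\
\bottomrule
\end{tabular}
\caption{Extra states that suffice to exceed a computable function of the $n$-state Busy Beaver value.}\label{tab}
\end{table}

\paragraph{Challenges.} A winner may erase its tape before halting, so a program appended to it learns nothing. Rewriting the winner to keep a record multiplies its number of states. Storing its table for an interpreter loses $O(n)$ bits in the encoding, which costs $O(n/\log n)$ states. One could instead interrupt the winner at a single transition and update a counter elsewhere on the tape. But the counter must lie beyond the winner's reach, which is the unknown quantity. Moreover, any fixed pattern marking the counter might also be written by the winner.

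\paragraph{Related Work.} Ben-Amram, Julstrom and Zwick compared the different scores systematically \cite{BJZ}. Ben-Amram and Petersen improved the bound $S(n)\le\num(3n+6)$ to $S(n)\le\num(n+o(n))$ \cite{BP}. Their method gives $S(n+O(n/\log n))>f(S(n))$ for large $n$; see \cite{Aar}. This is the closest earlier work. For a single extra state, \cite{Aar} records $S(n+1)\ge S(n)+3$. Petersen studied the effect of adding symbols in place of states \cite{Pet}.

We borrow several techniques. Storing data in the targets of transitions is the \emph{introspective encoding} of \cite{BP}; see also \cite{YA}. Recovering a finite enumerable set from its cardinality is standard in algorithmic information theory \cite{Cha,VS}. Running a side computation in a stretch of blanks, and abandoning it when space runs out, appears in Hooper's work \cite{Hoo}. Our three-state construction includes Shannon's two-state simulation \cite{Sha}, which is also used in \cite{Pet}. What we add is the reduction from the winner to a machine of known running time, a way of measuring that machine in place, and a third state that lets Shannon's simulation share its alphabet with it.

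\paragraph{Structure of the proof.} We never run the winner. Section~\ref{sec:enum} attaches integers, called \emph{frontier counts}, to halting machines. The number of distinct frontier counts determines $S(n)$. At least half of them come from machines that halt within a time $t$ that can be described in about $2\log n$ bits. We choose one such machine $M$, so that the rank of its frontier count reveals how many counts there are in all.

Knowing $t$ removes the two difficulties above. A counter can be placed beyond the reach of $M$, behind a run of zeros longer than any that $M$ can enclose. Section~\ref{sec:control} develops the tools to recognise this run, and Section~\ref{sec:measure} uses them to measure $M$. The theorems are proved in Section~\ref{sec:results}.

\subsection{Discussion}

Theorem~\ref{th:main} shows that $\num$, $\Sigma$ and $S$ dominate one another after a sublogarithmic shift of the argument. The same holds for the largest number of cells visited, which lies between $\Sigma$ and $S$.

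The proof never estimates how many bits an $n$-state machine can usefully hold. It compares the set of frontier counts only with its own earlier part, which is why no $O(n)$ loss occurs. The machine it produces is not explicit, since the choice of $M$ depends on uncomputable data.

\subsection{Future Work}

We have not obtained a constant number of extra states for two symbols. All but $O(\log\log n)$ of our extra states form a table describing $t$, and this table is read every time $M$ is interrupted. It is tempting to store it among the states of $M$. We found no way to do so, because a return from the table would have to be told apart from an ordinary step of $M$.

Reaching one extra state, even for large alphabets, appears to need a further idea. Our added machinery performs a general computation by itself, and we do not see how to share that work with the states of $M$.

\section{Turing machines}\label{sec:tm}

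We use the model of \cite{BB5}. A machine has $n\ge1$ states, symbols $0,\dots,s-1$ with $s\ge2$, and a two-way infinite tape. Each \emph{slot} $(r,a)$, made of a state and a symbol, is either undefined or holds a transition $(a',d,r')$: write $a'$, move in direction $d\in\{\Lm,\Rm\}$, and enter $r'$. We abbreviate this as $r(a)=(a',d,r')$. There are $(2ns+1)^{ns}$ such machines.

A run starts in the initial state $A$, on cell $0$ of the all-zero tape, and halts at an undefined slot. If its configurations are $c_0,\dots,c_{\tau-1}$, its running time is $\tau$. When $\tau\le t$, the head and all nonzero symbols stay in the interval $(-t,t)$.

The largest running time is $S(n,s)$, and the largest number of nonzero symbols on a final tape is $\Sigma(n,s)$. We omit $s$ when $s=2$. The machines we construct halt on a nonzero symbol, so it does not matter whether the halting step may write a $1$. All scores are nondecreasing in $n$, and $S(n)\ge n$.

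\section{Enumerating frontier counts}\label{sec:enum}

\begin{definition}
A configuration is a \emph{frontier configuration} if the scanned cell and all cells to its right hold $0$. For a halting machine $M$ and a state $q$, the \emph{frontier count} $\nu(M,q)$ is the number of frontier configurations in state $q$ among $c_0,\dots,c_{\tau-1}$.
\end{definition}

Given $n$ and $s$, let $V$ be the set of all frontier counts of halting $n$-state $s$-symbol machines. Let $V_t\subseteq V$ be the set of those obtained from machines with running time at most $t$. The finite set $V_t$ can be computed from $(n,s,t)$. These sets increase with $t$ and eventually equal $V$, which is nonempty.

\begin{lemma}\label{lem:max}
There is an algorithm that computes $S(n,s)$ from $n$, $s$ and $\max V$.
\end{lemma}

\begin{proof}
Put $v=\max V$, and let $M$ be a halting machine. When $M$ first visits a cell $x\ge0$, it is in a frontier configuration. It therefore visits at most $\sum_q\nu(M,q)\le nv$ such cells. Its mirror image also halts, so $M$ visits at most $nv$ cells $x\le0$.

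Simulate each machine until it halts, leaves $(-nv,nv)$, or repeats a configuration. One of these events occurs, and the last two rule out halting. Output the largest running time found.
\end{proof}

\begin{lemma}\label{lem:half}
There are partial computable functions $T$ and $G$ with the following property. For any $n$ and $s$, put $m=\lfloor\log|V|\rfloor$. Then $t=T(n,s,m)$ is defined, and some $n$-state $s$-symbol machine $M$ with running time at most $t$ has a state $q$ such that
\[
G\bigl(n,s,m,\nu(M,q)\bigr)=S(n,s).
\]
\end{lemma}

\begin{proof}
Let $T(n,s,m)$ be the least $t$ with $|V_t|\ge2^m$. To compute $G(n,s,m,v)$, first find $t=T(n,s,m)$ and the number $r$ of elements of $V_t$ smaller than $v$. Then search for $t'$ with $|V_{t'}|\ge2^m+r$, and run the algorithm of Lemma~\ref{lem:max} with $\max V_{t'}$ in place of $\max V$.

For $m=\lfloor\log|V|\rfloor$, the value $t$ exists and
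\[
0\le|V|-2^m<2^m\le|V_t|.
\]
Hence some $v\in V_t$ has exactly $|V|-2^m$ smaller elements in $V_t$. For this $v$ we have $2^m+r=|V|$, so $V_{t'}=V$ and the output is $S(n,s)$. By the definition of $V_t$, we have $v=\nu(M,q)$ for some $M$ with running time at most $t$.
\end{proof}

\paragraph{The advice.} Fix a standard enumeration $\varphi_0,\varphi_1,\dots$ of the partial computable functions, and let $f=\varphi_e$. Write $\langle n,m\rangle<(n+m+1)^2$ for Cantor's pairing function. We pack the parameters into one integer,
\begin{equation}\label{eq:u}
u=2^e\,3^s\,\bigl(6\langle n,m\rangle+1\bigr),\qquad m=\lfloor\log|V|\rfloor .
\end{equation}
From $|V|\le n(2ns+1)^{ns}$ we get $n+m+1\le4ns\log(2ns+1)$. Consequently
\begin{equation}\label{eq:size}
\log u\le 2\log n+e+O\bigl(s+\log\log(4n)\bigr).
\end{equation}
Since $u$ determines $e,s,n,m$ effectively, the formulas
\[
P(u)=2\,T(n,s,m)+2,\qquad Q(u,v)=\varphi_e\bigl(G(n,s,m,v)\bigr)
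\]
define two partial computable functions that do not depend on $f$, $n$ or $s$. The implied constants in \eqref{eq:size} and in the next two sections are absolute.

\section{Controllers}\label{sec:control}

\subsection{Overview}

We describe the added states in an intermediate model, which we then implement in two ways.

\begin{definition}
Let $M$ be an $n$-state $s$-symbol machine. A \emph{controller} for $M$ has its own finite set of states, one of them initial. For each controller state and each scanned bit, it either halts or has an instruction of one of the following types.
\begin{itemize}
\item \emph{Move.} Write a bit, move left or right, and enter a controller state.
\item \emph{Probe.} Write a bit and stay. Enter one of two controller states, according to whether the right neighbour holds $0$.
\item \emph{Erase.} Write a bit and stay. Set the right neighbour to $0$ and enter a controller state.
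\item \emph{Call.} Perform a transition $(a,d,r)$, where $r$ is a state of $M$.
\end{itemize}
Some slots of $M$, including all undefined ones, are \emph{redirected} to controller states that have an instruction for the bit $0$. At a redirected slot, the scanned cell is set to $0$ and the designated controller state takes over on that cell. At any other slot, $M$ acts as usual.

The \emph{joint run} starts in the initial controller state on the all-zero tape. It is \emph{legal} if every move instruction lands on a cell holding $0$ or $1$.
\end{definition}

A probe with two equal outcomes lets the controller change state without moving.

In both implementations we assign to each controller state $j$ and bit $b$ a transition $\act(j,b)$ that begins the corresponding instruction. For a call, $\act(j,b)$ is the prescribed transition. For halting, it is undefined. A slot of $M$ redirected to $j$ receives the transition $\act(j,0)$, and all other slots of $M$ are kept.

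\subsection{Direct implementation}

\begin{lemma}\label{lem:direct}
Suppose a controller has $K$ states and $J$ probe or erase instructions, and its joint run with $M$ is legal and halts. Then some $(n+K+J)$-state $s$-symbol machine halts with the same final tape.
\end{lemma}

\begin{proof}
Keep each controller state $j$, with $j(b)=\act(j,b)$ for $b\in\{0,1\}$. A move is already a transition. For a probe or erase that writes $b$, let $\act$ be $(b,\Rm,H)$, where $H$ is a new state. For a probe, $H$ rewrites the symbol it reads and moves left into the appropriate successor. For an erase, $H$ writes $0$ and moves left into the successor. By legality, controller states read only bits.
\end{proof}

\subsection{Three-state implementation}

Shannon's simulation \cite{Sha} uses two states and keeps the simulated state in auxiliary symbols. Here $M$ may use every symbol, so the auxiliary symbols can also occur in its data. A third state will inspect that data without interpreting it.

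\begin{lemma}\label{lem:shannon}
Suppose a controller has $K$ states, $s\ge30(K+1)$, and the joint run with $M$ is legal and halts. Then some $(n+3)$-state $s$-symbol machine halts with at least as many nonzero symbols as the joint run.
\end{lemma}

\begin{proof}
Add a new initial controller state that erases the right neighbour and passes to the old initial state. Number the controller states $1,\dots,K'$, where $K'=K+1$ and the new state is $1$.

Choose a set $W$ of \emph{working symbols}. It consists of $0$, $1$ and distinct further symbols with the following names:
\begin{itemize}
\item $\snd(b,d,j)$ and $\rcv(b,d,j)$, for $b\in\{0,1\}$, $d\in\{\Lm,\Rm\}$ and $1\le j\le K'$;
\item $w^0,w^1,w^2$, with a separate triple for each probe or erase instruction.
\end{itemize}
Then $|W|\le14K'+2\le s/2$. So there is an involution $\pi$ of the alphabet that fixes $0$ and sends every other working symbol outside $W$. In particular,
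\begin{equation}\label{eq:pi}
a\in W\text{ and }\pi(a)\in W\quad\Longleftrightarrow\quad a=0 .
\end{equation}
The three new states are $\alpha,\beta,\gamma$. We first set
\[
\gamma(a)=\begin{cases}(\pi(a),\Lm,\alpha)&\text{if }\pi(a)\in W,\\(\pi(a),\Lm,\beta)&\text{otherwise,}\end{cases}
\qquad\qquad
\alpha(a)=(0,\Lm,\alpha)\quad\text{for }a\notin W.
\]

\emph{Moves.} For a move that writes $b$, goes in direction $d$ and enters $j$, let $\act$ write $\snd(b,d,j)$ and move in direction $d$. It enters $\alpha$ if $d=\Rm$ and $\beta$ if $d=\Lm$. With $b,c\in\{0,1\}$ and $\bar d$ the direction opposite to $d$, put
\begin{align*}
\alpha(c)&=(\rcv(c,\Rm,1),\Lm,\alpha), &
\beta(c)&=(\rcv(c,\Lm,1),\Rm,\alpha),\\
\alpha(\snd(b,d,j+1))&=(\snd(b,d,j),d,\beta), &
\beta(\rcv(c,d,i))&=(\rcv(c,d,i+1),\bar d,\alpha),\\
\alpha(\snd(b,d,1))&=(b,d,\alpha), &
\alpha(\rcv(c,d,i))&=\act(i,c),
\end{align*}
where the middle line is for $1\le i,j<K'$. By legality the destination holds a bit $c$, so it becomes $\rcv(c,d,1)$. Each further round trip lowers the index of $\snd$ by one and raises the index of $\rcv$ by one. When the first index is $1$, the second is $j$. The old cell then becomes $b$, and $\act(j,c)$ is performed on the new cell.

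\emph{Probes.} For a probe that writes $b$ and enters $j$ on zero and $j'$ otherwise, let $\act=(w^0,\Rm,\gamma)$ and put
\begin{gather*}
\alpha(w^0)=(w^1,\Rm,\gamma),\qquad \beta(w^0)=(w^2,\Rm,\gamma),\\
\alpha(w^1)=\act(j,b),\qquad \beta(w^1)=\alpha(w^2)=\beta(w^2)=\act(j',b).
\end{gather*}
The neighbour is visited twice in state $\gamma$, so its symbol is restored. By \eqref{eq:pi}, both visits return in state $\alpha$ exactly when that symbol is $0$.

\emph{Erases.} For an erase that writes $b$ and enters $j$, let $\act=(w^0,\Rm,\gamma)$ and put
\[
\alpha(w^0)=(w^1,\Rm,\gamma),\qquad
\beta(w^0)=\beta(w^1)=(w^2,\Rm,\alpha),\qquad
\alpha(w^1)=\alpha(w^2)=\act(j,b).
\]
If two visits of $\gamma$ both return in state $\alpha$, the neighbour is already $0$. Otherwise, at the first return in state $\beta$, the neighbour holds a symbol outside $W$. State $\alpha$ then replaces that symbol by $0$ and comes back to $w^2$.

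\emph{Start and end.} The initial state is $\beta$. After two steps, the machine is on cell $0$ in state $\alpha$ and reads $\rcv(0,\Lm,1)$. It therefore performs $\act(1,0)$, which erases the stray symbol on cell $1$. From then on, whenever a transition $\act(j,b)$ is due, all cells except the scanned one agree with the joint run. Each defined $\act(j,b)$ overwrites the scanned cell as required. When the joint run halts, the machine halts on a nonzero working symbol.
\end{proof}

\subsection{The gap test}

We now give a subroutine that decides whether a run of zeros is long, using only that run as workspace.

\subsubsection{Algorithm}

A \emph{counter program} is a finite list of instructions, with jumps, acting on counters $x_1,\dots,x_p\in\mathbb N$. The instruction $\INC(i)$ increments $x_i$. The instruction $\DEC(i)$ branches on whether $x_i=0$, and decrements $x_i$ if it is positive. Every partial computable function is computed by such a program with enough counters \cite{Min}. Fix an absolute constant $p$ large enough for $P$, $Q$ and the bookkeeping below.

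We store the counters in a \emph{frame}, that is, a word
\[
b_1\,b_2\;1\,0^{x_0}\,1\,0^{x_1}\,1\cdots1\,0^{x_p}\,1 .
\]
The bits $b_1b_2$ record one of three \emph{modes}, which serve as return addresses. The other ones are \emph{markers}, numbered $0,\dots,p+1$. Block $i$ lies between markers $i$ and $i+1$, and block $0$ collects discarded cells. Between instructions the head rests on marker $0$. The controller moves around the frame by counting markers in its state.

\paragraph{Increments.} For $\INC(i)$, go to the last marker and probe. If the neighbour is nonzero, \emph{abort}. Otherwise shift markers $p+1,p,\dots,i+1$ one cell to the right, in that order. This lengthens the frame by one cell. To abort, erase the frame from right to left, read the mode, and exit on the first cell of the frame.

\paragraph{Decrements.} For $\DEC(i)$ with $i\ge1$, inspect the cell after marker $i$. If it is a marker, take the zero branch. Otherwise shift markers $i,i-1,\dots,1$ one cell to the right, in that order. This moves one cell from block $i$ to block $0$ and preserves the length of the frame.

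Each of these instructions takes $O(1)$ controller states.

\paragraph{Table lookup.} Let $k\ge2$ and $u<k^k$. Write $u=\sum_{i<k}d_ik^i$ with $0\le d_i<k$. Introduce controller states $r_0,\dots,r_k$ with the move instructions
\[
r_i(0)=(0,\Rm,r_{i+1}),\qquad r_i(1)=(1,\Rm,r_{k-d_i})\qquad(0\le i<k).
\]
The instruction $\LOOK$ is used only when $x_1=i<k$ and $x_2=k$. It steps right from marker $1$ into state $r_0$. After $i$ zeros, the head reads marker $2$ in state $r_i$, and so enters block $2$ in state $r_{k-d_i}$. After $d_i$ more zeros it reaches state $r_k$. It is still inside block $2$, because $d_i<k$.

From $r_k$, write a $1$, move right to the old marker $3$, erase it, and return to marker $0$. Now $x_2=d_i$, and the remaining $k-d_i$ cells have passed to block $3$. The length of the frame is unchanged. This instruction takes $k+O(1)$ states, and $r_0,\dots,r_{k-1}$ use only moves.

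\paragraph{The test.} The subroutine is entered in one of the three modes, on a cell holding $0$.
\begin{enumerate}
\item Write a frame with empty blocks, starting at this cell and probing before each step to the right. If a probe finds a nonzero symbol, erase what was written and exit with failure on the starting cell.
\item Put $k$ in a counter. Following its binary expansion, by doubling and incrementing, this takes $O(\log k)$ instructions.
\item For $i=k-1,\dots,0$, set $x_1=i$ and $x_2=k$, and perform $\LOOK$. Accumulate the digits by Horner's rule to obtain $u$.
\item Compute $P(u)$. Finish with $x_1=u$ and $x_2=P(u)$, read the mode, and exit with success.
\end{enumerate}
An abort in Steps 2--4 is an exit with failure.

\subsubsection{Correctness}

\begin{lemma}\label{lem:gap}
Let $k\ge2$ and $u<k^k$, and suppose that $P(u)$ is defined. The test has $k+O(\log k)$ states and $O(\log k)$ probe or erase instructions. There is an integer $\theta\ge P(u)$ with the following property. Suppose the test starts on the first of exactly $L$ consecutive zeros, counted rightwards, where $1\le L\le\infty$.
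\begin{enumerate}
\item If $L<\theta$, it fails on the starting cell and leaves the tape unchanged.
\item If $L\ge\theta$, it succeeds. The first $\theta$ zeros are replaced by a frame with $x_1=u$ and $x_2=P(u)$, and no other cell changes.
\end{enumerate}
The exit state records the mode and the outcome. All moves land on cells holding $0$ or $1$.
\end{lemma}

\begin{proof}
Step 1 has one copy for each mode and uses $O(1)$ states. The other steps are shared between the modes. Step 2 has $O(\log k)$ counter instructions. Steps 3 and 4 form a fixed program containing a single $\LOOK$. This gives both size bounds.

Until it aborts, the program does not depend on the mode or on the surrounding tape. With unlimited room it terminates, because $P(u)$ is defined. Let $\theta$ be the length of its final frame. This frame contains a block of length $P(u)$, so $\theta\ge P(u)$.

The frame never shrinks. It grows one cell at a time, always after a probe. Thus the test fails exactly when it needs more than $L$ cells, that is, when $L<\theta$. The head stays within the frame, and on failure every cell of the frame is reset to $0$.
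\end{proof}

\section{Measuring a machine in place}\label{sec:measure}

\begin{proposition}\label{prop:measure}
Let $f=\varphi_e$ be total, let $n\ge1$ and $s\ge2$, and define $u$ by \eqref{eq:u}. Suppose that $k\ge2$ and $k^k>u$. Then there are an $n$-state $s$-symbol machine $M$ and a controller for it such that:
\begin{enumerate}
\item the controller has $k+O(\log k)$ states and $O(\log k)$ probe or erase instructions;
\item the joint run is legal, and halts with a block of $f(S(n,s))+2$ ones on the tape;
\item if $s=2$, the rest of the final tape is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t$, $M$ and $q$ from Lemma~\ref{lem:half}, and put $\nu=\nu(M,q)$. Then
\[
P(u)=2t+2,\qquad Q(u,\nu)=f(S(n,s)).
\]
Let $\theta\ge2t+2$ be the threshold from Lemma~\ref{lem:gap}. The controller consists of one copy of the gap test and three routines, \emph{Setup}, \emph{Count} and \emph{Finish}, each of which uses its own mode. The routines have $O(1)$ states, which proves (1). The slot $(q,0)$ is redirected to Count, and every other undefined slot of $M$ is redirected to Finish.

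\paragraph{Setup.} Run the test on the all-zero tape. It succeeds and leaves a frame of length $\theta$. Count $x_2$ down to zero, performing $\INC(0)$ after each decrement. The frame now has length
\[
D=\theta+2t+2 .
\]
Write a $1$ just after its last marker, and erase all of the frame except that marker. From the first cell of the former frame, make the call $(0,\Lm,A)$.

Renumber the cells so that this call lands on cell $0$. Then $M$ is in its initial configuration, except for ones on cells $D$ and $D+1$. We call a word $1\,0^j\,1$ starting on cell $D$ a \emph{wall of value $j$}.

We will use the following observation. Suppose the head is on a zero in $(-t,t)$, and all nonzero symbols other than the wall lie in $(-t,t)$. If one of those symbols is to the right of the head, the test sees $L<2t<\theta$. Otherwise it sees $L>D-t>\theta$. Hence
\begin{equation}\label{eq:key}
\text{the test succeeds}\iff\text{the only nonzero symbols to the right of the head are the wall.}
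\end{equation}

\paragraph{Count.} Run the test. On failure, resume $M$. On success, walk right from the frame to the second $1$ of the wall and shift it one cell to the right. Then walk back, erase the frame, and resume $M$ from the starting cell. To resume $M$ means to call its original transition in slot $(q,0)$, or to pass to Finish if that slot was undefined.

We claim that the joint run passes through the configurations $c_0,\dots,c_{\tau-1}$ of $M$, each with a wall added. At $c_i$, the value of the wall is the number of frontier configurations in state $q$ among $c_0,\dots,c_{i-1}$.

The claim holds at $c_0$. Since $\tau\le t$, the machine $M$ stays in $(-t,t)$ and never meets the wall. A step at a slot other than $(q,0)$ is not a frontier configuration in state $q$, and it leaves the wall alone. At the slot $(q,0)$, statement \eqref{eq:key} shows that Count increases the wall exactly when $c_i$ is a frontier configuration. In either case Count restores the other cells and the head position. The claim follows by induction.

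The same reasoning applies to $c_{\tau-1}$. So Finish is entered on a zero in $(-t,t)$, with a wall of value $\nu$.

\paragraph{Finish.} Run the test. If it fails, erase the right neighbour, move right, and repeat. By \eqref{eq:key}, a failure means that some nonzero symbol of $M$ remains to the right. The head therefore stays in $(-t,t)$, the wall is untouched, and the test eventually succeeds at some cell $x\in(-t,t)$.

From cell $x$ onwards, the tape now reads
\[
(\text{frame})\;0^y\,1\,0^{\nu}\,1\,0^\infty
\]
for some $y\ge0$. This is itself a frame, with two more blocks $x_{p+1}=y$ and $x_{p+2}=\nu$. We can run counter programs on it as before, with $p+2$ in place of $p$. Only zeros lie to its right, so no increment aborts. We still have $x_1=u$ and $x_2=2t+2$.

If $s=2$, first clean the tape. Count $x_2$ down to zero, and after each decrement shift marker $0$ one cell to the left, writing $0$ on its old cell and $1$ on its new cell. The marker travels from $x+2$ to $x-2t<-t$. It thereby wipes out the mode bits and everything left by $M$.

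For every $s$, now clear the scratch counters and compute $Q(u,\nu)=f(S(n,s))$ into $x_1$. Erase all markers except markers $1$ and $2$, fill block $1$ with ones, and halt on a $1$. This leaves the required block, and for $s=2$ it leaves nothing else.

It remains to check legality. The test is legal by Lemma~\ref{lem:gap}. Outside the cleaning step, every other move lands in a frame, in the wall, on a cell just erased, or on a cell known to hold $0$. The cleaning step is used only for $s=2$, where every move is legal.
\end{proof}

\section{Results}\label{sec:results}

In this section $f=\varphi_e$ is fixed.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $s=2$ and $k=\lceil(2+\varepsilon/2)\log n/\log\log n\rceil$. Then
\[
k\log k=(2+\varepsilon/2+o(1))\log n,
\]
while \eqref{eq:size} gives $\log u\le(2+o(1))\log n$. Thus $k^k>u$ for large $n$. By Proposition~\ref{prop:measure} and Lemma~\ref{lem:direct}, a machine with $n+k+O(\log k)$ states halts with a single block of $f(S(n))+2$ ones. For large $n$, this number of states is at most $n+h_\varepsilon(n)$.
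\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Take $k=\lfloor s/40\rfloor$, so that $k\log k=(\frac1{40}+o(1))\,s\log s$ as $s\to\infty$. For $n\le s^{s/100}$, inequality \eqref{eq:size} gives
\[
\log u\le\tfrac1{50}\,s\log s+O(s)+e .
\]
Hence $k^k>u$ for large $s$, uniformly in $n$. The controller of Proposition~\ref{prop:measure} has $K=k+O(\log k)$ states, so $30(K+1)\le s$ for large $s$. Lemma~\ref{lem:shannon} gives $\Sigma(n+3,s)\ge f(S(n,s))+2$.
\end{proof}

Together, the two implementations cover every alphabet.

\begin{theorem}\label{th:uniform}
For every computable $f$ and every $\varepsilon>0$, there is $n_0$ such that
\[
\Sigma\bigl(n+h_\varepsilon(n),s\bigr)>f(S(n,s))\qquad\text{for all }n\ge n_0\text{ and all }s\ge2 .
\]
\end{theorem}

\begin{proof}
Suppose first that $s\log s\ge100\log n$. If $n$ is large then so is $s$, and $h_\varepsilon(n)\ge3$, so Theorem~\ref{th:three} applies. Otherwise $s=O(\log n/\log\log n)$, and \eqref{eq:size} gives $\log u\le(2+o(1))\log n$ uniformly in $s$. Choose $k$ as in the proof of Theorem~\ref{th:main}, and apply Proposition~\ref{prop:measure} and Lemma~\ref{lem:direct}.
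\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jumps}]
Let $g(x)=\max\{x,f(0),\dots,f(x)\}$, and let $F(x)$ be the result of applying $g$ to $x$ a total of $x$ times. Both functions are computable, $g$ is nondecreasing, and $g(x)\ge x$. Put $h=h_\varepsilon(n)$, and take $n$ large enough that $h\le n\le S(n)$.

If $S(j+1)\le f(S(j))$ for all $n\le j<n+h$, then
\[
S(n+h)\le g^{\circ h}(S(n))\le F(S(n)).
\]
For large $n$ this contradicts Theorem~\ref{th:main} applied to $F$.

For the last assertion, take $f(x)=2^x$ and cut $\{1,\dots,N\}$ into intervals of length $h_\varepsilon(N)$. The function $h_\varepsilon$ is eventually nondecreasing, so all but a bounded number of these intervals contain a suitable $j$. Since $\varepsilon>0$ is arbitrary, the stated count follows.
\end{proof}

\end{document}
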